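\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}

\title{Almost equilateral triangles and three half-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{similar triangles, planar point sets, symmetrization}

\subjclass[2020]{Primary 52C45, secondary 05D05}

\begin{abstract}
B\'ar\'any and F\"uredi determined, for every $n$, how many triangles with angles between $59^\circ$ and $61^\circ$ can be spanned by $n$ points in the plane. We give a short proof of their theorem, based on three linear functions. It works for all angles between $56^\circ$ and $64^\circ$.
\end{abstract}

\maketitle

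\section{The exact result}\label{sec:1}

The work of Conway, Croft, Erd\H os, and Guy~\cite{CCEG} on the angles of planar point sets led B\'ar\'any and F\"uredi~\cite{BF} to the following question. Say that a triangle is $\eps$-{\sl similar} to a given triangle $T$ if their corresponding angles differ by less than $\eps$. What is the largest number $h(n,T,\eps)$ of such triangles spanned by $n$ points in the plane?

Their iterated threepartite construction is counted by the sequence with $h(0)=h(1)=h(2)=0$ and, for $n\ge 3$,
\[
h(n)=\max\{abc+h(a)+h(b)+h(c):\ a+b+c=n,\ 0\le a,b,c<n\}.
\]
Thus all non-negative integers $a,b,c$ satisfy
\begin{equation}\label{eq:rec}
h(a+b+c)\ge abc+h(a)+h(b)+h(c).
\end{equation}
For the construction, take disks around the vertices of $T$, so small that every triangle with one vertex in each disk is $\eps$-similar to $T$. Put shrunken copies of optimal sets of $a$, $b$, and $c$ points into these disks. By induction, for every $T$ and every $\eps>0$,
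\begin{equation}\label{eq:low}
h(n,T,\eps)\ge h(n).
\end{equation}
Another induction, using
\[
(a+b+c)^3-a^3-b^3-c^3=3(a+b)(b+c)(c+a)\ge 24abc,
\]
gives $h(n)\le (n^3-n)/24$. The choice $a=b=c$ shows that equality holds when $n$ is a power of $3$.

The main theorem of~\cite{BF} states that~\eqref{eq:low} is sharp for all $n$ if $T$ is equilateral and $\eps<\eps_0$, for some $\eps_0\ge 1^\circ$. We prove it with $\eps_0=4^\circ$, the range predicted in~\cite[Section~13]{BF}. Call a triangle {\sl good} if all its angles lie in $[56^\circ,64^\circ]$.

\begin{theorem}\label{th:main}
A planar set of $n$ points spans at most $h(n)$ good triangles. Consequently, if $T$ is equilateral and $0<\eps\le 4^\circ$, then
\[
h(n,T,\eps)=h(n)\quad\text{for all } n,
\]
and this number is $(n^3-n)/24$ when $n$ is a power of $3$.
\end{theorem}

By~\eqref{eq:low}, only the first sentence needs a proof. It also gives $h(n,T,\eps)=h(n)$ whenever the angles of $T$ are within $4^\circ-\eps$ of $60^\circ$.

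Later work has dealt with other shapes. Balogh, Clemen, and Lidick\'y~\cite{BCL} used flag algebras to show that $h(n,T,\eps)=(1+o(1))n^3/24$ for almost every $T$ and small $\eps$, and they obtained an exact recursion for large $n$. Balogh and Luo~\cite{BL} proved the asymptotic formula without a computer, through tournaments and a stability argument.

We keep the plan of~\cite[Sections~7 and~8]{BF}: get rid of the pairs that lie in no good triangle, and then use a good triangle on the diameter to split the set into three groups. In~\cite{BF} the groups are located by intersecting rotated disks, after which their diameters and mutual distances are estimated. Here each group is cut off by a half-plane, and everything we need about the groups follows from one linear estimate, \eqref{eq:key} below. We also move weights rather than points, so we do not have to select and normalize an optimal configuration. That step is the symmetrization of Zykov~\cite{Z}, in the weighted form of Motzkin and Straus~\cite{MS}. Weights were used for almost congruent triangles in~\cite{BCD}. The proof uses no result from these papers.

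\section{Two sums over a good triangle}\label{sec:sums}

Identify the plane with $\mathbb C$ and set $\om=e^{2\pi i/3}$. It is classical that $z_0+\om z_1+\om^2z_2=0$ for an anti-clockwise equilateral triangle $z_0z_1z_2$. For a good triangle this sum is small, and it becomes large when the orientation is reversed.

\begin{lemma}\label{l:sums}
Let $z_0z_1z_2$ be an anti-clockwise good triangle whose longest side has length $d$. Then
\[
|z_0+\om z_1+\om^2z_2|\le 0.081\,d
\quad\text{and}\quad
|z_0+\om z_2+\om^2z_1|\ge 1.663\,d.
\]
\end{lemma}

{\bf Proof.} As $1+\om+\om^2=0$, translations change neither sum, so let the circumcircle have centre $0$ and radius $R$. Put $\theta=\pi/45$, that is, $4^\circ$. The largest angle lies between $\pi/3$ and $\pi/3+\theta$, so by the law of sines
\[
\sqrt3\,R\le d\le 2R\sin(\pi/3+\theta)=R(\sqrt3\cos\theta+\sin\theta).
\]
The central angles of the three sides differ from $2\pi/3$ by at most $2\theta$. Hence any two of the points $y_j=\om^{-j}z_j$ are at angular distance at most $2\theta$, and all three lie on an arc of angle $2\theta$. If $y$ is the middle one, then
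\[
|z_0+\om z_1+\om^2z_2|=\Bigl|\sum_j\om^{2j}(y_j-y)\Bigr|
\le\sum_j|y_j-y|\le 2\theta R\le\frac{2\theta}{\sqrt3}\,d.
\]
Projecting onto the radius through the midpoint of the arc gives
\[
|z_0+\om z_2+\om^2z_1|=|y_0+y_1+y_2|\ge 3R\cos\theta\ge\frac{3}{\sqrt3+\tan\theta}\,d.
\]
The stated bounds follow from $\theta<\tan\theta<0.07$ and $1.732<\sqrt3<1.733$. \qed

\section{Three groups}\label{sec:groups}

From now on, a good triangle {\sl of} $P$ is one with all its vertices in $P$.

\begin{lemma}\label{l:groups}
Let $P$ be a finite planar set, $|P|\ge2$, and assume that every pair of its points belongs to a good triangle of $P$. Then $P$ can be partitioned into non-empty sets $P_0,P_1,P_2$ so that no good triangle of $P$ has exactly two vertices in the same part.
\end{lemma}

{\bf Proof.} Scale $P$ to have diameter $1$. A pair at distance $1$ belongs to a good triangle $p_0p_1p_2$ of $P$, which we label {\sl clockwise}. Rotate $P$ so that $F=p_0+\om p_1+\om^2p_2$ is a non-negative real number. Then $F\ge1.663$ by Lemma~\ref{l:sums}. Put $\de=0.081$ and $t=(F+\de)/3$. Since $2F\ge 3.326>3+4\de$, we have
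\begin{equation}\label{eq:gap}
t+1<F-\de.
\end{equation}
For $j=0,1,2$ define
\[
f_j(u)=\re\bigl(\om^j(p_j-u)\bigr)
\quad\text{and}\quad
P_j=\{u\in P: f_j(u)\le t\}.
\]
(If $p_0p_1p_2$ is exactly equilateral, then $f_j$ measures the distance from $p_j$ along the altitude, and the line $f_j=t$ passes just beyond the centre.) We have $f_j\le1$ on $P$, because the diameter is $1$. Also $f_j(p_j)=0$, so $p_j\in P_j$.

Call a triple $(q_0,q_1,q_2)$ of points of $P$ {\sl admissible} if it is an anti-clockwise good triangle, or if $q_0=q_1=q_2$. By shifting the labels cyclically, we can write a good triangle as an admissible triple with any chosen vertex in any chosen position. The sum of the three values $f_j(q_j)$ equals $F-\re(q_0+\om q_1+\om^2q_2)$. So, by Lemma~\ref{l:sums}, every admissible triple satisfies
\begin{equation}\label{eq:key}
F-\de\le f_0(q_0)+f_1(q_1)+f_2(q_2)\le F+\de.
\end{equation}
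This has two consequences for such a triple.
\begin{enumerate}
\item[(a)] {\sl We have $q_j\in P_j$ for at least one $j$.} Otherwise the sum would exceed $3t=F+\de$.
\item[(b)] {\sl If $q_j=p_j$, then $q_k\notin P_k$ for both $k\ne j$.} Otherwise the sum would be at most $0+t+1$, which is less than $F-\de$ by~\eqref{eq:gap}.
\end{enumerate}

The sets $P_j$ cover $P$, as we see by applying (a) to $(u,u,u)$.

They are also disjoint. Suppose that $u\in P_k\cap P_l$, where $\{j,k,l\}=\{0,1,2\}$. There is an admissible triple with $q_j=p_j$ and $u\in\{q_k,q_l\}$: take a good triangle containing $p_j$ and $u$, or take $(u,u,u)$ if $u=p_j$. This contradicts (b).

Finally, suppose that a good triangle of $P$ has two vertices in $P_j$. Write it as an admissible triple in which the remaining vertex is $q_j$. The other two vertices, $q_k$ and $q_l$, lie in $P_j$, so $q_k\notin P_k$ and $q_l\notin P_l$. By (a), $q_j\in P_j$ as well. \qed

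\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Give each point $x$ of a finite planar set $P$ a positive integer weight $w(x)$. Let $w(Q)$ denote the total weight of $Q\subset P$, and set
\[
g(P,w)=\sum_{xyz}w(x)w(y)w(z)+\sum_{x\in P}h(w(x)),
\]
where the first sum runs over the good triangles of $P$. We show by induction on $|P|$ that
\begin{equation}\label{eq:weighted}
g(P,w)\le h(w(P)).
\end{equation}
The theorem is the case when all weights are $1$. For $|P|\le1$ the two sides of~\eqref{eq:weighted} are equal, so let $|P|\ge2$.

Assume first that some pair $x,y$ belongs to no good triangle of $P$. Write $\deg(x)$ for the sum of $w(u)w(v)$ over the good triangles $xuv$ of $P$, and define $\deg(y)$ likewise. By symmetry we may suppose that $\deg(x)\ge\deg(y)$. Delete $y$ and add its weight to $x$. The first sum in $g$ grows by $w(y)(\deg(x)-\deg(y))\ge0$. The second sum does not decrease, by~\eqref{eq:rec} with $c=0$. The total weight is unchanged and there are fewer points, so~\eqref{eq:weighted} follows by induction.

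Otherwise Lemma~\ref{l:groups} applies. Let $a,b,c$ be the weights of $P_0,P_1,P_2$. Each good triangle of $P$ lies within one part or has one vertex in each part. The parts are smaller than $P$, so induction and~\eqref{eq:rec} give
\begin{align*}
g(P,w)&\le abc+g(P_0,w)+g(P_1,w)+g(P_2,w)\\
&\le abc+h(a)+h(b)+h(c)\le h(w(P)).
\end{align*}
This proves~\eqref{eq:weighted} and the theorem. \qed

\section{A remaining problem}\label{sec:problem}

We do not know how far the bound $4^\circ$ in Theorem~\ref{th:main} can be raised. It cannot go beyond $20^\circ$. To see this, take the centre of a circle and the three points on the circle in directions $0^\circ$, $40^\circ$, and $80^\circ$. The three triangles having the centre as a vertex have all their angles in $[40^\circ,80^\circ]$. So for equilateral $T$ and $\eps>20^\circ$ we get $h(4,T,\eps)\ge3$, whereas $h(4)=2$.

\end{document}
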